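\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{The sharp constant for the Brown--Erd\H{o}s--S\'os problem in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nenadov, Sudakov and Tyomkyn, and independently Long, proved that every dense set of triples $(a,b,ab)$ in a large finite group contains $k$ triples on $O(\sqrt k)$ elements. The best constant was left open; for cyclic groups it is $\sqrt{12}$. We show that in general it is $\sqrt{13}$. More precisely, $\lceil\sqrt{13k}\,\rceil$ elements suffice for every $k$, and for almost all $k$ this number cannot be lowered even by one. We also determine, for almost all $v$, the exact number of triples that can be guaranteed on $v$ elements. It depends on the distance from $3v/13$ to the nearest prime. The upper bound extends to dense sets of triples on any large finite subset of any group.
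\end{abstract}

\maketitle

\section{Introduction}

A basic problem of extremal combinatorics is to decide how dense a small part of a large dense structure has to be. For triple systems, the expected answer is given by the following conjecture from 1973.

\begin{conj}[Brown--Erd\H{o}s--S\'os \cite{BES}]\label{conj:BES}
Fix $k\ge3$ and $c>0$. If $n$ is large, then in every $3$-uniform hypergraph with $n$ vertices and at least $cn^2$ edges, some $k+3$ vertices span at least $k$ edges.
\end{conj}

Ruzsa and Szemer\'edi \cite{RS} proved the case $k=3$, and no other case is known. Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} showed that $k+O(\log k/\log\log k)$ vertices suffice. See \cite{GS} for recent work under stronger density assumptions.

Solymosi \cite{Sol} initiated the study of the conjecture for sets $S$ of triples $(a,b,ab)$ in a finite group $\Gamma$, and settled $k=4$ there. We say that $T\subseteq\Gamma$ \emph{spans} the triples in $S\cap T^3$. Let $F(k)$ be the least $v$ with the following property: for every $c>0$ and every finite group $\Gamma$ that is large enough in terms of $c$ and $k$, whenever $|S|\ge c|\Gamma|^2$, some set of at most $v$ elements spans at least $k$ triples. Conversely, let $f(v)$ be the largest $k$ with $F(k)\le v$.

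After work of Solymosi and Wong \cite{SW}, the order of magnitude of $F(k)$ was found by Nenadov, Sudakov and Tyomkyn \cite{NST} and by Long \cite{Long}. Wong \cite{Wong} obtained a version in which the constant depends on $c$. The first of these papers proves $F(k)\le\min\{k+3,8\sqrt k\}$ and shows that cyclic groups require exactly $(1+o(1))\sqrt{12k}$ elements. The second lowers $8$ to $7+o(1)$. Thus the known bounds were
\[
(\sqrt{12}-o(1))\sqrt k\le F(k)\le(7+o(1))\sqrt k .
\]
The best constant is asked for in \cite{NST}, and the determination of $F$ in \cite{Long}.

We show that the constant is $\sqrt{13}$, so that cyclic groups are not the worst case. Our upper bound does not need the group to be finite, or the triples to be dense in the whole group.

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $c>0$ there is $n_0$ such that the following holds. Let $\Gamma$ be any group, let $X\subseteq\Gamma$ be a finite set with $|X|\ge n_0$, and let $S$ be a set of at least $c|X|^2$ triples $(a,b,ab)\in X^3$. Then some set of at most
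\[
\min\bigl\{k+3,\ \lceil\sqrt{13k}\,\rceil\bigr\}
\]
elements spans at least $k$ triples of $S$.
\end{theorem}

Our main result is a matching bound in the other direction. Let $d(v)$ be the distance from $3v/13$ to the nearest prime, and $d^*(v)$ its distance to the nearest odd prime power.

\begin{theorem}\label{thm:exact}
For all sufficiently large $v$,
\[
\Bigl\lfloor\frac{v^2}{13}+\frac{13}{4}d^*(v)^2\Bigr\rfloor\le f(v)\le
\Bigl\lfloor\frac{v^2}{13}+\frac{13}{4}d(v)^2\Bigr\rfloor .
\]
The upper bound is witnessed by sets of triples of density at least $1/25$.
\end{theorem}

Below, ``almost all'' refers to a set of integers of natural density one.

\begin{cor}\label{cor}
For almost all $v$ the two bounds in Theorem \ref{thm:exact} are equal. For almost all $k$ we have $F(k)=\lceil\sqrt{13k}\,\rceil$, and for all $k$,
\[
\sqrt{13k}-O(k^{1/40})\le F(k)\le\lceil\sqrt{13k}\,\rceil .
\]
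\end{cor}

A remark in the arXiv version of \cite{Long}, given without details, states that the constant $7$ can be lowered to $\sqrt{64/5}\approx3.578$. Since $\sqrt{13}\approx3.606$, that value is slightly too small. However, the constructions in our proof of Theorem \ref{thm:main} follow the suggestion made in that remark, which is to take unions of cosets and put the leftover elements into partial cosets.

The hard examples are vector spaces over $\bF_p$ with $p\approx3v/13$. For subsets $A,B,C$ of an abelian group, write $e(A,B,C)$ for the number of solutions of $a+b+c=0$ with $a\in A$, $b\in B$ and $c\in C$. Most of our work goes into the following statement.

\begin{theorem}\label{thm:Fp}
There is $\eps_0>0$ such that, for every sufficiently large prime $p$, every $m\ge2$ and every integer $v$ with $|v-13p/3|\le\eps_0p$,
\[
\max\bigl\{e(A,B,C):A,B,C\subseteq\bF_p^m,\ |A|+|B|+|C|=v\bigr\}
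=p^2+\Bigl\lfloor\frac{(v-3p)^2}{4}\Bigr\rfloor .
\]
\end{theorem}

The classical tool for such questions is Pollard's theorem \cite{Pol}; see \cite{GW} for its extensions to general abelian groups and \cite{HRY} for the case of $\bF_2^m$. Bounds of that type hold in $\bZ$ as well, where about $v^2/12$ solutions are possible. To go below this value we have to use that the sets are too large to fit into a line, and therefore must be partly two-dimensional.

\section{Proof of Theorem \ref{thm:main}}

We start from the following structural result. For $X=\Gamma$ it was established in \cite{NST} and \cite{Long}, using the multidimensional Szemer\'edi theorem \cite{FK78} and the density Hales--Jewett theorem \cite{FK91}. We deduce the general case in the Appendix.

\begin{theorem}\label{thm:grid}
Let $c>0$ and $D\in\mathbb N$. Let $\Gamma,X,S$ be as in Theorem \ref{thm:main}, with $|X|$ sufficiently large in terms of $c$ and $D$. Then there are $\ell,r\in\Gamma$ and $U\subseteq\Gamma$ such that $(\ell u,u'r,\ell uu'r)\in S$ for all $u,u'\in U$, and either
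\begin{enumerate}
\item[(a)] $U=\{1,g,\dots,g^{D-1}\}$ consists of $D$ distinct elements, or
\item[(b)] $U$ is a subgroup isomorphic to $\bF_p^D$ for some prime $p$.
\end{enumerate}
\end{theorem}

Throughout the paper we use the symmetric quadratic form
\[
Q(x,y,z)=\frac{2(xy+yz+zx)-x^2-y^2-z^2}{4}=\min_{t\in\bR}\bigl((x-t)(y-t)+tz\bigr).
\]

\begin{lemma}\label{lem:constr}
Let $K$ be an abelian group of order $q$, let $v\ge3q$ be an integer, and put $\lambda=v/q$ and $h=\max\{2,\lceil\lambda/3\rceil\}$. There are $A,B\subseteq\{0,\dots,h-1\}\times K$ and $C\subseteq\bZ\times K$ with $|A|+|B|+|C|=v$ and
\[
e(A,B,C)\ge
\begin{cases}
q^2+\lfloor(v-3q)^2/4\rfloor&\text{if }\lambda\le5,\\
5v^2/64&\text{if }\lambda>5.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $\lambda\le5$, choose $A',B'\subseteq K$ with $|A'|+|B'|=v-3q$ and sizes as equal as possible. The sets
\[
A=(\{0\}\times K)\cup(\{1\}\times A'),\qquad B=(\{1\}\times K)\cup(\{0\}\times B'),\qquad C=\{-1\}\times K
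\]
have $q^2+|A'||B'|$ solutions.

Now let $\lambda>5$. For integers $x\le y$ to be chosen, take $A=\{0,\dots,x-1\}\times K$ and $B=\{0,\dots,y-1\}\times K$, and put $z=\lambda-x-y$. Let $R(w)$ count the representations $w=a+b$, and let $-C$ consist of $zq$ elements with the largest values of $R$. These values are multiples of $q$, and $\sum_w(R(w)-tq)_+=q^2(x-t)(y-t)$ for integers $0\le t\le x$. Hence
\[
e(A,B,C)=q^2\min_{t\in\{0,\dots,x\}}\bigl((x-t)(y-t)+tz\bigr)\ge q^2Q(x,y,z).
\]
Take $(x,y)=(2,2)$ if $\lambda\le7$ and $(x,y)=(2,3)$ if $7<\lambda\le8$. In both cases the minimum equals $\lambda-3$, which is at least $5\lambda^2/64$ because $(5\lambda-24)(\lambda-8)\le0$.

For $\lambda>8$ we use the identity
\[
\frac{\lambda^2}{12}-Q(x,y,z)=\frac13\Bigl(\lambda-\frac32(x+y)\Bigr)^2+\frac{(x-y)^2}{4}.
\]
As $1/12-5/64=1/192$, it is enough to make the right side at most $\lambda^2/192$. For $\lambda\le10$, the choice $x=y=3$ makes it at most $1/3$. For $\lambda>10$, let $x+y$ be an integer nearest to $2\lambda/3$, with $y-x\le1$. This makes it at most $7/16$. Both bounds suffice, and in all cases $y\le h$.
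\end{proof}

\begin{lemma}\label{lem:span}
Let $v\ge3$, and let $\Gamma,X,S$ be as in Theorem \ref{thm:main}, with $|X|$ sufficiently large in terms of $c$ and $v$. Then some set of at most $v$ elements spans either at least $5v^2/64$ triples, or at least
\begin{equation}\label{eq:square}
q^2+\Bigl\lfloor\frac{(v-3q)^2}{4}\Bigr\rfloor=\Bigl\lfloor\frac{v^2}{13}+\frac{13}{4}\Bigl(q-\frac{3v}{13}\Bigr)^2\Bigr\rfloor
\end{equation}
triples, where $q$ is $1$ or an odd prime power, and $3q\le v\le5q$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:grid} with $D=v$. Suppose that $A,B,C$ lie in an abelian group, and that a homomorphism $\phi$ from this group to $\Gamma$ maps each of $A$ and $B$ injectively into $U$. Then $\ell\phi(A)\cup\phi(B)r\cup\ell\phi(-C)r$ spans at least $e(A,B,C)$ triples.

In case (a), use Lemma \ref{lem:constr} with $K$ trivial and $\phi(i)=g^i$. In case (b), let $q\ge1$ be the largest power of $p$ with $3q\le v$. Then $U$ has a subgroup $\bF_p\times K$ with $|K|=q$. Since $v<3pq$, we have $h\le p$ in Lemma \ref{lem:constr}, so we can take $\phi$ to be reduction of the first coordinate modulo $p$. This proves the lemma unless $p=2$ and $q\ge2$.

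In that case $v\ge6$ and $s=v-3q<3q$. Let each of $A,B,C\subseteq\bF_2\times K$ consist of $\{0\}\times K$ and part of $\{1\}\times K$, where the three parts have total size $s$ and are as equal as possible. Then
\[
e(A,B,C)\ge q^2+\Bigl\lfloor\frac{s^2}{3}\Bigr\rfloor\ge\frac{v^2}{12}+\frac{(q-s)^2}{4}-\frac13\ge\frac{v^2-4}{12},
\]
and $\lceil(v^2-4)/12\rceil\ge5v^2/64$ for all $v\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both alternatives in Lemma \ref{lem:span} give at least $\lfloor v^2/13\rfloor$ triples, so $v=\lceil\sqrt{13k}\,\rceil$ suffices. This is at most $k+3$ when $k\ge6$. For $v=6,7,8$ there is no admissible $q$, so the lemma gives at least $\lceil5v^2/64\rceil=v-3$ triples. This covers $k=3,4,5$.
\end{proof}

\section{Proof of Theorems \ref{thm:exact} and \ref{thm:Fp}}

We regard three sets $A_1,A_2,A_3$ in an abelian group as the disjoint vertex classes of a hypergraph, whose edges are the solutions of $a_1+a_2+a_3=0$. Two vertices lie in at most one edge. The number of edges is therefore at most the product of the two smallest class sizes, and so any $y$ vertices span at most $y^2/9$ edges. A \emph{line} is a subspace of dimension one.

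We need two classical results. The first combines the Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) with Freiman's theorem for abelian groups, due to Green and Ruzsa \cite{GR}.

\begin{theorem}\label{thm:freiman}
For every $c>0$ there is $M$ such that the following holds. If $|A_1|,|A_2|,|A_3|\le n$ and $e(A_1,A_2,A_3)\ge cn^2$, then at least $n/M$ elements of $A_1$ lie in a set
\[
P=H+\{z_0+l_1z_1+\dots+l_dz_d:0\le l_i<N_i\},
\]
where $H$ is a subgroup, $d\le M$ and $|P|\le Mn$.
\end{theorem}

The second is the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, which we use in the following form.

\begin{lemma}\label{lem:riesz}
If measurable sets $D_1,D_2,D_3\subseteq\bR^2$ have total area $\nu$, then the set
$\{(z_1,z_2)\in D_1\times D_2:-z_1-z_2\in D_3\}$ has measure at most $\kappa\nu^2/9$, where
\[
\kappa=1-\frac{3\sqrt3}{4\pi}<0.58651 .
\]
\end{lemma}

\begin{proof}
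By Riesz's inequality, the measure does not decrease when each $D_i$ is replaced by the disc of the same area centred at the origin. For discs it is a symmetric function of the three radii, and by the Brunn--Minkowski inequality in $\bR^4$ its fourth root is concave. So we may replace each radius by the mean of the radii, which does not increase the total area. For three unit discs the measure is
\[
2\pi\int_0^1\Bigl(2\arccos\frac r2-\frac r2\sqrt{4-r^2}\Bigr)r\,dr=\kappa\pi^2,
\]
and the lemma follows by scaling.
\end{proof}

Next we record Pollard's inequality \cite{Pol} for $\bF_p^m$. The proof is Pollard's, and we include it because we need all $m$.

\begin{lemma}\label{lem:pollard}
For $X,Y,Z\subseteq\bF_p^m$ and every integer $0\le t\le\min\{|X|,|Y|\}$,
\[
e(X,Y,Z)\le|X||Y|-t\min\{p,|X|+|Y|-t\}+t|Z|.
\]
\end{lemma}

\begin{proof}
Let $R_{X,Y}(w)$ count the representations $w=x+y$, and put $n=|X|+|Y|$. Since $e(X,Y,Z)\le t|Z|+\sum_w(R_{X,Y}(w)-t)_+$, it suffices to prove
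\[
\sum_w\min\{R_{X,Y}(w),t\}\ge t\min\{p,n-t\}.
\]
Assume $|Y|\le|X|$ and use induction on $|Y|$. The cases $t=0$ and $t=|Y|$ are immediate, so let $0<t<|Y|$. If every translate of $Y$ that meets $X$ lies inside $X$, then $X$ is a union of cosets of the nonzero subspace spanned by $Y-Y$. The sum is then $t|X|\ge tp$.

Otherwise translate $Y$ so that $i=|X\cap Y|$ satisfies $0<i<|Y|$, and note that
\[
R_{X,Y}=R_{X\cup Y,X\cap Y}+R_{X\setminus Y,Y\setminus X}.
\]
If $t\le i$, apply induction to the first term. If $t>i$, use that the first term never exceeds $i$, and apply induction to the second with $t-i$. The sum is then at least
\[
i(n-i)+(t-i)\min\{p,n-i-t\}\ge t\min\{p,n-t\}.\qedhere
\]
\end{proof}

We shall compare these counts with their continuous analogues. For $x,y,z\ge0$, let $\rho(x,y,z)$ be the measure of the set of $(s,s')\in\bR^2$ with $|s|\le x/2$, $|s'|\le y/2$ and $|s+s'|\le z/2$. For $x,y,z\le1$, define $\tau(x,y,z)$ in the same way on the circle $\bR/\bZ$. The convolution of the indicator functions of centred arcs of lengths $x$ and $y$ is symmetric and decreasing away from $0$. Its minimum with $t\le\min\{x,y\}$ has integral $t\min\{1,x+y-t\}$. Taking $t$ to be its value at $z/2$, we obtain
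\[
\tau(x,y,z)=xy-t\min\{1,x+y-t\}+tz\qquad\text{for some }0\le t\le\min\{x,y\}.
\]
In the same way, $\rho(x,y,z)$ is the minimum of $(x-t)(y-t)+tz$ over $0\le t\le\min\{x,y\}$. It equals $Q(x,y,z)$ if $x,y,z$ satisfy the triangle inequalities, and the product of the two smallest otherwise. In particular,
\begin{equation}\label{eq:rho}
Q\le\rho\le\tau\qquad\text{and}\qquad\rho(x,y,z)\le(x+y+z)^2/12 .
\end{equation}
Rounding the relevant $t$ to an integer in Lemma \ref{lem:pollard} gives
\begin{align}
e(X,Y,Z)&\le p^2\,\tau\Bigl(\frac{|X|}p,\frac{|Y|}p,\frac{|Z|}p\Bigr)+|X|+|Y|+|Z|&&\text{for }X,Y,Z\subseteq\bF_p,\label{eq:fibre}\\
e(X,Y,Z)&\le\rho(|X|,|Y|,|Z|)+\tfrac14&&\text{for }X,Y,Z\subseteq\bF_p^m,\ |X|+|Y|\le p.\label{eq:quot}
\end{align}

The last lemma is a counting argument in the spirit of Mantel's theorem. It is the source of the term $(v-3p)^2/4$.

\begin{lemma}\label{lem:mantel}
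Let $p\ge5$, let $A_1,A_2,A_3\subseteq\bF_p^m$ have total size $v$, and let $u_1,u_2,u_3$ be cosets of a line $L$ with $u_1+u_2+u_3=0$ in $\bF_p^m/L$. Suppose that the sets $A_i\cap u_i$ have total size $v_0$ and span $e_0$ edges. Then
\[
e(A_1,A_2,A_3)\le e_0+(v-v_0)^2/4 .
\]
\end{lemma}

\begin{proof}
After translating, we may assume $u_1=u_2=u_3=L$. For each pair $\{u,-u\}$ of nonzero cosets independently, colour one red and the other blue at random. This colours the $v-v_0$ vertices outside $L$.

An edge not counted by $e_0$ has two or three coloured vertices. If it has two, they lie in opposite cosets and get different colours. If it has three, then no two of their cosets are opposite, and the cosets are not all equal since $p\ne3$. So the colour of one vertex is independent of the colours of the other two. In both cases the expected number of red--blue pairs in the edge is at least $1$. No pair lies in two edges, and there are at most $(v-v_0)^2/4$ red--blue pairs.
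\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fp}]
The stated value is attained by the construction in Lemma \ref{lem:constr} with $K=\bF_p$. If the upper bound fails, there is a sequence of examples $A_1,A_2,A_3\subseteq\bF_p^m$ with $p\to\infty$, total size $v=(13/3+o(1))p$ and
\begin{equation}\label{eq:contra}
e(A_1,A_2,A_3)>p^2+(v-3p)^2/4=(13/9+o(1))p^2 .
\end{equation}
All asymptotic notation refers to this sequence. We first find a line $L$ such that a dense part of the hypergraph lies in few cosets of $L$. We then show that each $A_i$ almost contains a coset of $L$, and finally we apply Lemma \ref{lem:mantel}.

\medskip
\noindent\textbf{Step 1: Finding a direction.}
Choose a nonempty vertex set $V$ that maximises the ratio $\theta$ of the number of edges it spans to its size. Then $\theta\ge(1/3-o(1))p$ by \eqref{eq:contra}, and $\theta\le|V|/9$ gives $|V|\ge(3-o(1))p$. Until the end of this step we consider only edges inside $V$.

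By maximality, every $Y\subseteq V$ meets at least $\theta|Y|$ edges. If $|Y|\le|V|/2\le2.2p$, then at most $2.2p|Y|/9$ of these lie inside $Y$. As $1/3-2.2/9>1/12$, it follows that for every $Y\subseteq V$,
\begin{equation}\label{eq:expand}
\text{at least }\ \frac p{12}\min\{|Y|,|V\setminus Y|\}\ \text{ edges meet both }Y\text{ and }V\setminus Y .
\end{equation}

Apply Theorem \ref{thm:freiman} to the three classes of $V$, with $n=5p$. We get a set $Y_0\subseteq V$ of $\Omega(p)$ vertices inside a set $P$ of size $O(p)$. If $H\ne\{0\}$, let $L$ be a line in $H$. Otherwise some $i$ with $z_i\ne0$ has $N_i=p^{\Omega(1)}$, and we let $L$ be spanned by $z_i$. In both cases every coset of $L$ that meets $P$ contains $p^{\Omega(1)}$ of its points. So $Y_0$ is covered by $o(p)$ cosets of $L$.

Fix a small $\eta>0$. Suppose that $Y\supseteq Y_0$ is covered by $j$ cosets of $L$ and $|V\setminus Y|\ge\eta p$. By \eqref{eq:expand}, at least $\eta p^2/12$ edges can be written as $\{x,y,z\}$ with $y\in Y$ and $z\notin Y$. At least $\eta p/60$ of them have the same $x$. Their vertices $z$ are distinct and lie in $-x-Y$. Adding them to $Y$ gives a set covered by $2j$ cosets. After at most $300/\eta$ such steps, fewer than $\eta p$ vertices remain, and we have used $o(p)$ cosets.

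Now let $\eta\to0$ slowly and discard the remaining vertices, each of which lies in at most $5p$ edges. We obtain sets $B_i\subseteq A_i$, covered by $o(p)$ cosets of $L$, whose total size $\nu p$ satisfies
\begin{equation}\label{eq:B}
3-o(1)\le\nu\le13/3+o(1),\qquad e(B_1,B_2,B_3)\ge(\nu/3-o(1))p^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Finding three almost full cosets.}
For $s\in[-1/2,1/2]$ put
\[
X_i(s)=\{u\in\bF_p^m/L:|B_i\cap u|>2p|s|\},\qquad\alpha_i(s)=|X_i(s)|.
\]
The function $\alpha_i$ is even and non-increasing in $|s|$, it is $o(p)$ everywhere, and $\int\alpha_i=|B_i|/p$. Its support is an interval of length $x_i=\max_u|B_i\cap u|/p$. Write
\[
\sigma=x_1+x_2+x_3,\qquad w=\nu-\sigma .
\]
Our aim is to prove $\sigma=3-o(1)$.

Let $\Omega$ be the set of $(s_1,s_2,s_3)\in[-1/2,1/2]^3$ with $s_1+s_2+s_3\in\bZ$, with the probability measure $ds_1\,ds_2$. Any two coordinates are independent and uniform. On $\Omega$ we abbreviate $\alpha_i=\alpha_i(s_i)$, and define
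\[
E=e\bigl(X_1(s_1),X_2(s_2),X_3(s_3)\bigr),\qquad I=\int_\Omega E .
\]
Then $I$ is the sum of $\tau(|B_1\cap u_1|/p,|B_2\cap u_2|/p,|B_3\cap u_3|/p)$ over all triples of cosets with $u_1+u_2+u_3=0$. Apply \eqref{eq:fibre} to each such triple for which all three intersections are nonempty. Every coset is used $o(p)$ times, so the error terms add up to $o(p^2)$. By \eqref{eq:B},
\begin{equation}\label{eq:I}
I\ge\nu/3-o(1).
\end{equation}
At each point of $\Omega$, the number $E$ is at most the product of the two smallest $\alpha_i$. If all $\alpha_i\ge1$, then Lemma \ref{lem:pollard} with $t=1$ also gives
\begin{equation}\label{eq:t1}
E\le(\alpha_i-1)(\alpha_j-1)+\alpha_l\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\end{equation}
We bound $I$ in two different ways, according to the size of $\sigma$.

\medskip
\noindent\emph{Case 1: $\sigma\le2.435$.}
We may assume $2.99\le\nu\le4.334$. First consider the part $\Omega_0$ of $\Omega$ on which $s_1+s_2+s_3=0$. The sets
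\[
D_i=\{(s,y):|s|\le1/2,\ |y|\le\alpha_i(s)/2\}
\]
have total area $\nu$, and the measure in Lemma \ref{lem:riesz} equals $\int_{\Omega_0}\rho(\alpha_1,\alpha_2,\alpha_3)$. The part of $\Omega_0$ on which all $\alpha_i\ge1$ has measure $\rho(x_1,x_2,x_3)$. So \eqref{eq:quot} and \eqref{eq:rho} give
\[
\int_{\Omega_0}E\le\frac{\kappa\nu^2}{9}+\frac{\sigma^2}{48}.
\]

It remains to integrate over the set $W$ on which $s_1+s_2+s_3=\pm1$ and all $\alpha_i\ge1$. On $W$ the $s_i$ have the same sign, and the numbers $y_i=2|s_i|$ satisfy $y_i\le x_i\le1$ and $y_1+y_2+y_3=2$. Put $\delta=(\sigma-2)_+$. In the coordinates $(s_1,s_2)$, the set $W$ consists of two right triangles with legs $\delta/2$, so it has measure $\delta^2/4$. For each $i$ and $\eta\ge0$, the part of $W$ with $y_i\le\eta$ has measure at most $\delta\eta/2$.

Suppose $\delta>0$. By the monotonicity of the functions $\alpha_i$, every point of $W$ satisfies
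\begin{equation}\label{eq:mass}
\sum_i(\alpha_i-1)y_i\le w\le2.334-\delta .
\end{equation}
Since $y_i\le1$ and $\sum_iy_i=2$, the two smallest $\alpha_i$ therefore have sum at most $4.334-\delta$. If $\delta>0.334$, this sum is at most $3$. Then $E\le2$ on $W$, and
\[
\frac{\sigma^2}{48}+\int_WE\le\frac{2.435^2}{48}+\frac{0.435^2}{2}<0.2182 .
\]
If $\delta\le0.334$, the sum is at most $4$, so $E\le4$ on $W$. By \eqref{eq:t1}, $E=4$ is possible only when two of the $\alpha_i$ equal $2$ and the third, say $\alpha_l$, is at least $3$. In that event \eqref{eq:mass} gives $y_l\le0.334-\delta$. Hence
\[
\int_WE\le\frac34\delta^2+\frac32\delta(0.334-\delta)<0.084,
\]
while $\sigma^2/48<0.114$. This estimate covers $\delta=0$ as well.

Altogether $I\le\kappa\nu^2/9+0.2182$. The function $\kappa\nu^2/9+0.2182-\nu/3$ is convex, and it is less than $-0.002$ at both $\nu=2.99$ and $\nu=4.334$. This contradicts \eqref{eq:I}.

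\medskip
\noindent\emph{Case 2: $\sigma>2.435$.}
Write $\alpha_i=\chi_i+\beta_i+\gamma_i$, where $\chi_i$ and $\beta_i$ are the indicators of $\alpha_i\ge1$ and $\alpha_i\ge2$, and $\gamma_i=(\alpha_i-2)_+$. We claim that
\begin{equation}\label{eq:point}
E\le\chi_1\chi_2\chi_3+\Bigl(\sum_{i<j}\beta_i\beta_j-\beta_1\beta_2\beta_3\Bigr)+\frac12\sum_{i\ne j}\gamma_i\beta_j+\frac13\sum_{i<j}\gamma_i\gamma_j .
\end{equation}
All four terms are non-negative, so we may assume that all $\alpha_i\ge1$. If at least two of the $\alpha_i$ equal $1$, then $E\le1$. If exactly one does, say $\alpha_3$, then $E\le\min\{\alpha_1,\alpha_2\}\le2+(\gamma_1+\gamma_2)/2$. If all are at least $2$, then the average of the three inequalities \eqref{eq:t1} is $E\le3+\sum_i\gamma_i+\frac13\sum_{i<j}\gamma_i\gamma_j$. In each case \eqref{eq:point} follows.

Let $b_i=\int\beta_i$, $b=\sum_ib_i$ and $g=\sum_i\int\gamma_i$, so that $b+g=w$. Each $\beta_i$ is the indicator of a centred interval. By \eqref{eq:rho}, the bracket in \eqref{eq:point} therefore has integral
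\[
\sum_{i<j}b_ib_j-\tau(b_1,b_2,b_3)\le\sum_{i<j}b_ib_j-Q(b_1,b_2,b_3)=\frac{b^2}{4}.
\]
The last two terms contribute at most $bg/2$ and $g^2/9$. So these three terms together contribute at most $w^2/4$. For the first term, put $\eps=3-\sigma\in[0,0.565]$. Expanding the inequality $\int\prod_i(1-\chi_i)\ge0$ gives
\begin{equation}\label{eq:IE}
\int_\Omega\chi_1\chi_2\chi_3\le1-\sigma+\sum_{i<j}x_ix_j\le1-\eps+\frac{\eps^2}{3}.
\end{equation}
Consequently
\[
I-\frac\nu3\le1-\eps+\frac{\eps^2}{3}+\frac{(\nu-3+\eps)^2}{4}-\frac\nu3 .
\]
The right side is convex in $\nu$. It equals $-\eps+7\eps^2/12$ at $\nu=3$, and $-\eps/3+7\eps^2/12$ at $\nu=13/3$. Both values are at most $-0.003\eps$. By \eqref{eq:B} and \eqref{eq:I}, this forces $\eps=o(1)$, as required.

\medskip
\noindent\textbf{Step 3: The exact count.}
We return to the original sets. By Step 2 there are cosets $u_1,u_2,u_3$ of $L$ with $|A_i\cap u_i|=(1-o(1))p$. We call the vertices in the sets $A_i\cap u_i$ \emph{central}. Put $s=v-3p=(4/3+o(1))p$.

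Consider any three cosets with sum zero, and define $v_0$ and $e_0$ as in Lemma \ref{lem:mantel}. We claim that $v_0<2.44p$. Otherwise $\Delta=3p-v_0$ lies in $[0,0.56p]$. The computation in \eqref{eq:IE}, carried out in $\bF_p$, gives $e_0\le p^2-p\Delta+\Delta^2/3$. So Lemma \ref{lem:mantel} yields
\[
e(A_1,A_2,A_3)\le p^2+\frac{s^2}{4}-\Delta\Bigl(p-\frac s2-\frac{7\Delta}{12}\Bigr).
\]
The bracket is positive because $7\cdot0.56/12<1/3$. This contradicts \eqref{eq:contra} and proves the claim.

In particular, $u_1+u_2+u_3\ne0$. Let $tp$ be the largest of the three numbers $|A_l\cap(-u_i-u_j)|$, where $\{i,j,l\}=\{1,2,3\}$. The claim gives $t\le0.45$. If $t\ge1/4$, apply Lemma \ref{lem:mantel} to the corresponding cosets $u_i$, $u_j$ and $-u_i-u_j$. Here $e_0\le tp^2$, so
\[
e(A_1,A_2,A_3)\le\Bigl(t+\frac{(7/3-t)^2}{4}+o(1)\Bigr)p^2<1.35p^2 .
\]
The last inequality is checked at $t=1/4$ and $t=0.45$, and follows in between by convexity.

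If $t<1/4$, we count directly. No edge has three central vertices, and at most $3tp^2$ edges have two. Every other edge contains a pair of non-central vertices from different classes. There are $(4/3+o(1))p$ non-central vertices, so
\[
e(A_1,A_2,A_3)\le\Bigl(\frac34+\frac{16}{27}+o(1)\Bigr)p^2<1.35p^2 .
\]
Since $1.35<13/9$, both cases contradict \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By the prime number theorem, $d^*(v)\le d(v)=o(v)$. As $5/64>1/13$, the lower bound follows from Lemma \ref{lem:span} for large $v$.

For the upper bound, let $p$ be a prime nearest to $3v/13$, and let $\Gamma=\bF_p^m$ with $m$ arbitrarily large. Put $t=\lfloor(p+1)/4\rfloor\ge p/5$. Let $S$ consist of all triples $(a,b,a+b)$ in which the first coordinate of $a$ lies in $\{t,\dots,2t-1\}$ and that of $b$ lies in $\{2t,\dots,3t-1\}$. Then $|S|\ge|\Gamma|^2/25$. The first coordinate of $a+b$ lies in $\{3t,\dots,5t-2\}$, and the three ranges are disjoint modulo $p$.

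Any set of at most $v$ elements thus contains disjoint sets $A,B,C$, one in each range, such that it spans exactly $e(A,B,-C)$ triples. By Theorem \ref{thm:Fp}, this number is at most $p^2+\lfloor(v-3p)^2/4\rfloor$. The identity \eqref{eq:square} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Selberg \cite{Sel} proved that, for each $\theta>19/77$, the interval $[x,x+x^\theta]$ contains a prime for almost all $x$. Hence $d(v)\le v^{1/3}$ for almost all $v$. There are $O(\sqrt N)$ proper prime powers up to $N$. So only $O(N^{5/6})$ integers $v\le N$ have a proper prime power within $v^{1/3}$ of $3v/13$. It follows that $d^*(v)=d(v)$ for almost all $v$.

There are $2v/13+O(1)$ integers $k$ with $v^2/13<k\le(v+1)^2/13$. Each has $F(k)\le v+1=\lceil\sqrt{13k}\,\rceil$, with equality unless $k\le f(v)$. By Theorem \ref{thm:exact} there are at most $13d(v)^2/4+1$ exceptions, which is $O(v^{2/3})$ for almost all $v$. Hence $F(k)=\lceil\sqrt{13k}\,\rceil$ for almost all $k$.

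Finally, $d(v)=O(v^{0.525})$ by the theorem of Baker, Harman and Pintz \cite{BHP}. For $v=F(k)$ this gives $k\le f(v)\le v^2/13+O(v^{1.05})$, and so $v\ge\sqrt{13k}-O(k^{1/40})$.
\end{proof}

\section{Concluding remarks}

The dependence on the primes in Theorem \ref{thm:exact} is a feature of the problem itself. The function $d^*$ is unbounded, so $f(v)-v^2/13$ is unbounded as well, and $F(k)<\lceil\sqrt{13k}\,\rceil$ for infinitely many $k$.

We have not determined $f(v)$ for every $v$. Apart from small $v$, the values left open are among those for which the odd prime power nearest to $3v/13$ is not a prime. We expect the lower bound in Theorem \ref{thm:exact} to be the truth.

\begin{conj}
For all sufficiently large $v$, we have $f(v)=\lfloor v^2/13+13d^*(v)^2/4\rfloor$.
\end{conj}

To prove this, it would suffice to extend Theorem \ref{thm:Fp} from $v\approx13p/3$ to $v\approx13q/3$ for all large odd prime powers $q$, with $q$ in place of $p$ in the formula. Our argument relies on the characteristic being large, and does not cover powers of a fixed prime.

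Conjecture \ref{conj:BES} remains open for $k\ge4$. Theorem \ref{thm:main} confirms it for all triple systems that embed in some group, but our proofs use associativity throughout and say nothing about general quasigroups.

\section*{Appendix}

Here we deduce Theorem \ref{thm:grid} from its case $X=\Gamma$. A finite subset $H$ of a group is a \emph{$K$-approximate group} if it is symmetric, contains the identity, and $H^2$ is covered by $K$ left translates of $H$. We use two results on such sets.

Tao \cite[Theorem 4.6]{Tao} proved that if $|AB|\le K\sqrt{|A||B|}$, then there are an $O_K(1)$-approximate group $H$ of size $O_K(\sqrt{|A||B|})$ and a set $Y$ of size $O_K(1)$ with $A\subseteq YH$ and $B\subseteq HY$.

Breuillard, Green and Tao \cite[Theorem 2.10]{BGT} proved that if $H$ is a $K$-approximate group, then $H^4$ contains a coset nilprogression of rank and step $O_K(1)$ and size $\Omega_K(|H|)$. This means the preimage in a subgroup $\Gamma_0$ of a set $P\subseteq\Gamma_0/N$ of the following kind. The subgroup $N$ is finite and normal in $\Gamma_0$. The quotient $\Gamma_0/N$ is nilpotent of step $O_K(1)$ and has generators $z_1,\dots,z_d$ with $d=O_K(1)$. For some numbers $N_1,\dots,N_d$, the set $P$ consists of the words in which $z_i^{\pm1}$ occurs at most $N_i$ times for each $i$.

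\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $n=|X|$, and let $G$ be the bipartite graph of pairs $(a,b)\in X\times X$ with $(a,b,ab)\in S$. Implied constants depend only on $c$.

By Szemer\'edi's regularity lemma, $G$ contains an $\eps$-regular pair of density at least $c/2$ with parts of size $\Omega(n)$, where $\eps$ is small in terms of $c$. Discard its vertices of atypically low degree, and call the remaining parts $A$ and $B$. Then $A\times B$ contains $\Omega(n^2)$ edges, and any $a\in A$ and $b\in B$ are joined by $\Omega(n^2)$ walks $a,b',a',b$ in $G$. Each walk gives a different representation $ab=(ab')(a'b')^{-1}(a'b)$ by three elements of $X$. Thus $|AB|=O(n)$. By Tao's theorem and averaging, there are an $O(1)$-approximate group $H$ of size $\Theta(n)$ and $x,y\in\Gamma$ such that $xH\times Hy$ contains $\Omega(n^2)$ edges.

Let $M$ be large in terms of $c$ and $D$. We claim that, for large $n$, the set $H^4$ contains a set $U_0$ which is either a subgroup of order at least $M$, or a progression $\{1,g,\dots,g^{M-1}\}$ of distinct elements. Take a coset nilprogression as above. If $|N|\ge M$, put $U_0=N$. If some $z_i$ has order at least $M$ and $N_i\ge M$, let $g$ be a preimage of $z_i$. Suppose that neither happens. Then the $z_i$ with $N_i\ge M$ have order less than $M$, so they generate a nilpotent group whose order is bounded in terms of $c$ and $M$. A word in $P$ has at most $dM$ other letters. So $|P||N|$ is bounded in terms of $c$ and $M$, which is false for large $n$. This proves the claim.

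Each edge in $xH\times Hy$ lies in $\ell U_0\times U_0r$ for $|U_0|^2$ pairs $(\ell,r)$. All these pairs belong to $xH^5\times H^5y$, which has size $O(n^2)$. So some $\ell U_0\times U_0r$ contains $\Omega(|U_0|^2)$ edges, with an implied constant that does not depend on $M$.

If $U_0$ is a subgroup, apply the finite group case to the triples $(u,u',uu')$ for which $(\ell u,u'r)$ is an edge. If $U_0$ is a progression, then the multidimensional Szemer\'edi theorem \cite{FK78} gives integers $i_0,j_0\ge0$ and $t\ge1$ with $t(D-1)<M$ such that $(\ell g^{i_0+ti},g^{j_0+tj}r)$ is an edge for all $0\le i,j<D$. Then (a) holds with $\ell g^{i_0}$, $g^{j_0}r$ and $g^t$ in place of $\ell$, $r$ and $g$.
\end{proof}

\end{document}
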